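\documentclass[10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{dem}{\noindent\textit{Proof:} }{\hfill$\square$\medskip}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\Si}{\mathfrak S}
\newcommand{\e}{\overline e}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\jj}{\boldsymbol j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bU}{\mathbf U}
\newcommand{\s}{\mathfrak s}
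\newcommand{\T}{\mathfrak t}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bka}{\boldsymbol\kappa}
\newcommand{\SetPar}{\operatorname{SetPar}}
\newcommand{\OrdSetPar}{\operatorname{OrdSetPar}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}

\title{A KLR-like presentation for the bt-algebra without square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the bt-algebra $\E_n(q)$ has a KLR-like presentation, and hence a $\Z$-grading, over every field $\kk$ and for every $q\in\kk^\times$. Ryom-Hansen proved this for $q\neq\pm1$ a square in $\kk$. Our presentation differs from his by one scalar, and for $n\ge2$ this scalar can be removed if and only if $q$ is a square. The same condition is equivalent to $\E_n(q)$ being cellular. When it holds, we construct a graded cellular basis and express the graded decomposition numbers through those of Hecke algebras and symmetric groups. These results hold in every cyclotomic level.
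\end{abstract}

\section{Introduction}

The subject of this paper is the algebra of braids and ties $\E_n(q)$, or bt-algebra, which Aicardi and Juyumaya extracted from the Yokonuma-Hecke algebra in \cite{AJ1}. It is generated by braid generators $g_a$ together with commuting idempotents $e_a$, the ties. It carries a Markov trace and so gives rise to link invariants, see \cite{AJ2}. Its representation theory combines that of the Iwahori-Hecke algebras with that of the symmetric groups, see \cite{RH1}, \cite{Marin}, \cite{ERH} and \cite{JPA2}.

\medskip
By a theorem of Brundan-Kleshchev and Rouquier, see \cite{BK1} and \cite{Rouq}, cyclotomic Hecke algebras are isomorphic to cyclotomic KLR-algebras, and are therefore $\Z$-graded. Rostam extended this to Yokonuma-Hecke algebras in \cite{Ro}. For the bt-algebra, with quadratic relation $g_a^2=q+(q-1)e_ag_a$, Ryom-Hansen constructed in \cite{RH} an isomorphism $\E_n(q)\cong\E_n(\Gamma_e)$. Here $e$ is the quantum characteristic and $\E_n(\Gamma_e)$ is a graded algebra with a KLR-like presentation. His theorem requires $q$ to have a square root in the ground field $\kk$, and leaves aside the cases $q=1$ and $e=2$. For an ordered version $\E_n^{\rm ord}(q)$ he needs no square root. We know of no other work on gradings of $\E_n(q)$.

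\medskip
We remove all three restrictions. The point is to treat the value $c$ of a double crossing of two \emph{untied} strands as a separate parameter. This gives algebras $\E_n(q,c)$ and $\E_n(\Gamma_e,c)$, with $\E_n(q)=\E_n(q,q)$ and $\E_n(\Gamma_e)=\E_n(\Gamma_e,1)$. Part {\bf a)} of our main Theorem \ref{main} gives an explicit isomorphism
\begin{equation}\label{introiso}
\E_n(q,c)\cong\E_n(\Gamma_e,c)\qquad\text{for every field $\kk$ and all $q,c\in\kk^\times$.}
\end{equation}
In particular $\E_n(q)$ is always $\Z$-graded. The bt-algebra in the normalization of \cite{AJ2} and \cite{RH1} is $\E_n(q,1)$, so it is always isomorphic to $\E_n(\Gamma_e)$ itself. Part {\bf b)} extends the ordered isomorphism of \cite{RH} to all $q$. Both parts hold with an arbitrary dominant weight $\Lambda$ in the cyclotomic relation, whereas \cite{RH} treats $\Lambda=\Lambda_0$.

\medskip
One might hope that the scalar $c=q$ in \eqref{introiso} could be replaced by $1$. Part {\bf c)} of Theorem \ref{main} shows that this is false. For $n\ge2$ we have
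\begin{equation}
\E_n(q)\cong\E_n(\Gamma_e)\iff q\text{ is a square in }\kk\iff\E_n(q)\text{ is cellular}\iff\E_n(q)\text{ is graded cellular}.
\end{equation}
The graded cellular basis is given in Theorem \ref{cellular} and the graded decomposition numbers in Theorem \ref{decomposition}. We also classify the simple modules when $q$ is not a square, and decide when two bt-algebras are isomorphic, excluding for the latter the imperfect fields of characteristic $2$. Finally, we settle a point left open in \cite[Section 8]{RH}: the natural map from $\E_n(\Gamma_e)$ to Rostam's KLR-algebra for $d$ copies of $\Gamma_e$ is injective if and only if $d\ge n$.

\medskip
The proof in \cite{RH} embeds $\E_n(q)$ in a Yokonuma-Hecke algebra and uses seminormal forms. We instead show that adding ties to a presentation produces an algebra that depends only on the algebras presented, and then apply the theorem of \cite{BK1} to each block of a set partition. This structure theorem is modelled on the matrix decompositions of Lusztig and Jacon-Poulain d'Andecy for Yokonuma-Hecke algebras \cite{Lu}, \cite{JPA1}, of Rostam for disconnected quivers \cite{Ro}, and of Marin and Espinoza-Ryom-Hansen for the bt-algebra \cite{Marin}, \cite{ERH}. What we add is the twist by $c$ and the freedom to choose the presentation. An ungraded cellular basis for the bt-algebra was found in \cite{ERH}, and its simple modules over $\mathbb C$ were classified in \cite{JPA2}. Our graded arguments adapt methods for wreath products due to Geetha-Goodman \cite{GG}, Green \cite{Green} and Chuang-Tan \cite{CT}.

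\medskip
The paper is organized as follows. Section \ref{sec:comb} contains the combinatorics. Sections \ref{sec:bt} and \ref{sec:klr} introduce the two sides of \eqref{introiso}, and section \ref{sec:tied} proves the structure theorem. In sections \ref{sec:cell} and \ref{sec:dec} we study the graded representation theory of $\E_n(\Gamma_e,1)$. The main theorem and its corollaries are proved in section \ref{sec:main}.

\section{Set partitions and permutations}\label{sec:comb}

In this section we introduce the index sets for our idempotents, and the permutations that move between them.

\medskip
The symmetric group $\Si_n$ acts on the left on $\{1,\ldots,n\}$. It has simple transpositions $\sigma_a=(a,a+1)$ and length function $\ell$. Let $\SetPar_n$ be the set of set partitions of $\{1,\ldots,n\}$. We write $a\sim_Ab$ if $a$ and $b$ lie in the same block of $A$.

\begin{definition}
A \emph{tie system} is a finite $\Si_n$-set $\Omega$ with an equivariant map $\Omega\to\SetPar_n$, such that $\sigma_aA=A$ whenever $a\sim_Aa+1$. Here the blocks of $A\in\Omega$, and the relation $\sim_A$, are those of its image.
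\end{definition}

We need four examples. They are $\SetPar_n$ itself, the set $\OrdSetPar_n$ of ordered set partitions, the set $J^n$ for a finite set $J$, where the blocks of $\jj\in J^n$ are its non-empty fibres, and the \emph{trivial} tie system, whose only element has one block.

\medskip
Let $A\in\Omega$. The \emph{rank} of $a$ is $j$ if $a$ is the $j$'th smallest element of its block. We call $w\in\Si_n$ an \emph{arrow} $A\to wA$ if it is increasing on each block of $A$. Arrows preserve ranks, and are closed under composition and inversion. The transposition $\sigma_a$ is an arrow from $A$ exactly when $a\not\sim_Aa+1$. Given a block $U$ of $A$, there is an arrow $w$ from $A$ such that all blocks of $wA$ are intervals and $wU=\{1,\ldots,|U|\}$.

\medskip
We read a reduced expression for $w$ from right to left as a diagram of $n$ strands. The strands starting at $a<b$ cross once if $w(a)>w(b)$, and otherwise do not cross. A crossing is \emph{tied}, with respect to $A$, if its strands start in the same block of $A$. Thus $w$ is an arrow from $A$ if and only if no crossing is tied. For $v,w\in\Si_n$ we set
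\begin{equation}
\gamma(v,w)=\tfrac12\bigl(\ell(v)+\ell(w)-\ell(vw)\bigr)\in\Z_{\ge0}.
\end{equation}
It satisfies the cocycle identity
\begin{equation}\label{cocycle}
\gamma(u,v)+\gamma(uv,w)=\gamma(u,vw)+\gamma(v,w).
\end{equation}

\section{The bt-algebras $\E_n(q,c)$}\label{sec:bt}

In this section we define the bt-algebra with two parameters, and its cyclotomic versions.

\medskip
Throughout, $\kk$ is an arbitrary field and $q,c\in\kk^\times$. Let $e\ge2$ be minimal with $1+q+\dots+q^{e-1}=0$, and let $e=\infty$ if there is no such integer. Let $p$ be the characteristic of $\kk$, with $p=\infty$ in characteristic zero. For $q=1$ we have $e=p$.

\begin{definition}\label{btdef}
The algebra $\E_n(q,c)$ is generated by $g_1,\ldots,g_{n-1}$ and $e_1,\ldots,e_{n-1}$, subject to
\begin{align}
&g_ag_bg_a=g_bg_ag_b\ \text{ if }|a-b|=1,\qquad g_ag_b=g_bg_a\ \text{ if }|a-b|>1,\label{braid}\\
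&e_a^2=e_a,\qquad e_ae_b=e_be_a,\qquad g_ae_b=e_bg_a\ \text{ if }|a-b|\neq1,\label{bt2}\\
&e_ag_bg_a=g_bg_ae_b,\qquad e_ae_bg_b=e_ag_be_a=g_be_ae_b\quad\text{if }|a-b|=1,\label{bt3}\\
&g_a^2=c+(q-c)e_a+(q-1)e_ag_a.\label{bt4}
\end{align}
\end{definition}

The algebra of \cite{RH} is $\E_n(q)=\E_n(q,q)$, and that of \cite{AJ2} and \cite{RH1} is $\E_n(q,1)$. The relation $g_a^2=1+(t-t^{-1})e_ag_a$ of \cite{ERH} gives $\E_n(t^2,t^2)$ after replacing $g_a$ by $tg_a$. A two-parameter quadratic relation was considered earlier in \cite{AJ3}. For $c=q$, the next Lemma is in \cite[Section 6]{RH}.

\begin{lemma}\label{ortho}
The algebra $\E_n(q,c)$ is generated by the $g_a$ and a complete set of orthogonal idempotents $\e(A)$, $A\in\SetPar_n$, with defining relations \eqref{braid} and
\begin{equation}\label{orthorel}
g_a\e(A)=\e(\sigma_aA)g_a,\qquad
g_a^2\e(A)=\begin{cases}(q+(q-1)g_a)\e(A)&\text{if }a\sim_Aa+1,\\ c\,\e(A)&\text{otherwise.}\end{cases}
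\end{equation}
Here $e_a=\sum_{a\sim_Aa+1}\e(A)$.
\end{lemma}
\begin{dem}
By \eqref{bt4} each $g_a$ is invertible, so the braid group acts by conjugation. By \eqref{bt2} and \eqref{bt3}, $e_1$ commutes with $e_2g_2$, and hence with $g_2^2$. So $e_1$ is fixed by the subgroup generated by $g_1,g_2^2,g_3,\ldots,g_{n-1}$. Since $g_2g_1^2g_2^{-1}=g_1^{-1}g_2^2g_1$, this subgroup contains the standard generators $g_{b-1}\cdots g_{a+1}g_a^2g_{a+1}^{-1}\cdots g_{b-1}^{-1}$ of the pure braid group. It therefore contains every braid whose permutation preserves $\{1,2\}$.

Hence the conjugate of $e_1$ by a braid depends only on the image $\{a,b\}$ of $\{1,2\}$. We call it $e_{ab}$. Conjugation by $g_r$ permutes the $e_{ab}$ as $\sigma_r$ permutes pairs, and $e_{a,a+1}=e_a$ by \eqref{bt3}. Any two distinct pairs can be moved to $\{1,2\},\{2,3\}$ or to $\{1,2\},\{3,4\}$, so the $e_{ab}$ commute. From $e_1e_2g_2=e_1g_2e_1$ we get $e_{12}e_{23}=e_{12}e_{13}$, and so $e_{ab}e_{br}(1-e_{ar})=0$ for distinct $a,b,r$.

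Now expand $1=\prod_{a<b}\bigl(e_{ab}+(1-e_{ab})\bigr)$. Only the terms belonging to equivalence relations survive, namely
\[
\e(A)=\prod_{a<b,\ a\sim_Ab}e_{ab}\prod_{a<b,\ a\not\sim_Ab}(1-e_{ab}).
\]
These form a complete set of orthogonal idempotents, satisfying \eqref{orthorel} and the formula for $e_a$.

Conversely, in the algebra presented in the Lemma put $e_{ab}=\sum_{a\sim_Ab}\e(A)$. These are commuting idempotents, permuted by the $g_r$, with $e_{ab}e_{br}=e_{ab}e_{ar}$. This gives \eqref{bt2} and \eqref{bt3}, and \eqref{orthorel} gives \eqref{bt4}. The two constructions are mutually inverse.
\end{dem}

For any tie system $\Omega$ we define $\E_\Omega(q,c)$ by the presentation in Lemma \ref{ortho}, with $A\in\Omega$. The trivial tie system gives the Iwahori-Hecke algebra $\HH_n(q)$. For $\Omega=\OrdSetPar_n$ and $c=q$ we get the ordered bt-algebra $\E_n^{\rm ord}(q)$ of \cite{RH}.

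\medskip
Let $I=\Z/e\Z$, or $I=\Z$ if $e=\infty$. For $i\in I$ put $[i]_q=(q^i-1)/(q-1)$ if $q\ne1$, and $[i]_1=i$. Fix non-negative integers $\Lambda=(\Lambda_i)_{i\in I}$ with finite sum $l\ge1$, the \emph{level}. We write $\Lambda=\Lambda_0$ for the weight of level one supported at $0$.

\begin{definition}
The algebra $\E^\Lambda_\Omega(q,c)$ is obtained from $\E_\Omega(q,c)$ by adjoining commuting generators $L_1,\ldots,L_n$, which commute with all $\e(A)$ and satisfy
\begin{align}
&\textstyle\prod_{i\in I}(L_1-[i]_q)^{\Lambda_i}=0,\qquad g_aL_b=L_bg_a&&\text{if }b\neq a,a+1,\\
&L_{a+1}(g_a-q+1)\e(A)=(g_aL_a+1)\e(A)&&\text{if }a\sim_Aa+1,\\
&L_{a+1}g_a\e(A)=g_aL_a\e(A),\qquad L_ag_a\e(A)=g_aL_{a+1}\e(A)&&\text{if }a\not\sim_Aa+1.
\end{align}
\end{definition}

The trivial tie system gives the cyclotomic Hecke algebra $\HH_n^\Lambda(q)$, in the uniform presentation of \cite{HM2}. For $q\neq1$ its usual Jucys-Murphy elements are $X_a=1+(q-1)L_a$, and for $q=1$ it is the degenerate cyclotomic Hecke algebra. In both cases $\HH_n^{\Lambda_0}(q)=\HH_n(q)$. We shall see in Corollary \ref{models} that likewise $\E_\Omega^{\Lambda_0}(q,c)=\E_\Omega(q,c)$.

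\section{Quiver Hecke algebras and the algebras $\E_n(\Gamma_e,c)$}\label{sec:klr}

In this section we give the KLR-like presentation, and state the theorem of Brundan and Kleshchev.

\medskip
Let $\Gamma_e$ be the quiver on $I$ with edges $i\to i+1$. Put $Q_{ii}=0$ and
\[
Q_{ij}(y,y')=(y'-y)^{\delta_{j,i+1}}(y-y')^{\delta_{i,j+1}}\qquad\text{for }i\neq j.
\]
Both factors occur when $e=2$. The group $\Si_n$ acts on $I^n$ by place permutation.

\begin{definition}\label{klrdef}
The algebra $\E_\Omega^\Lambda(\Gamma_e,c)$ is generated by $y_1,\ldots,y_n$, $\psi_1,\ldots,\psi_{n-1}$ and a complete set of orthogonal idempotents $\e(\ii,A)$, for $\ii\in I^n$ and $A\in\Omega$. Writing $\e=\e(\ii,A)$, the relations are
\begin{align}
&y_1^{\Lambda_{i_1}}\e=0,\qquad y_a\e=\e y_a,\qquad\psi_a\e=\e(\sigma_a\ii,\sigma_aA)\psi_a,\\
&y_ay_b=y_by_a,\qquad\psi_ay_b=y_b\psi_a\ \text{ if }b\ne a,a+1,\qquad\psi_a\psi_b=\psi_b\psi_a\ \text{ if }|a-b|>1,\\
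&(\psi_ay_{a+1}-y_a\psi_a)\e=(y_{a+1}\psi_a-\psi_ay_a)\e=
\begin{cases}\e&\text{if }i_a=i_{a+1}\text{ and }a\sim_Aa+1,\\0&\text{otherwise,}\end{cases}\\
&\psi_a^2\e=\begin{cases}Q_{i_ai_{a+1}}(y_a,y_{a+1})\e&\text{if }a\sim_Aa+1,\\c\,\e&\text{otherwise,}\end{cases}\label{twist}\\
&(\psi_{a+1}\psi_a\psi_{a+1}-\psi_a\psi_{a+1}\psi_a)\e=
\begin{cases}\dfrac{Q_{i_ai_{a+1}}(y_a,y_{a+1})-Q_{i_ai_{a+1}}(y_{a+2},y_{a+1})}{y_a-y_{a+2}}\,\e&
\begin{array}{l}\text{if }i_a=i_{a+2}\text{ and}\\a\sim_Aa+1\sim_Aa+2,\end{array}\\
0&\ \text{otherwise.}\end{cases}
\end{align}
\end{definition}

Put $\e(A)=\sum_{\ii}\e(\ii,A)$. The relations are homogeneous for the grading in which $\deg\e=0$, $\deg y_a=2$ and
\begin{equation}
\deg\psi_a\e(\ii,A)=\begin{cases}-2&\text{if }a\sim_Aa+1\text{ and }i_a=i_{a+1},\\
\delta_{i_{a+1},i_a+1}+\delta_{i_a,i_{a+1}+1}&\text{if }a\sim_Aa+1\text{ and }i_a\neq i_{a+1},\\
0&\text{if }a\not\sim_Aa+1.\end{cases}
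\end{equation}

We replace the subscript $\Omega$ by $n$ when $\Omega=\SetPar_n$, and omit $\Lambda$ when $\Lambda=\Lambda_0$. For $e\neq2$, the algebra $\E_n(\Gamma_e,1)$ is the algebra $\E_n(\Gamma_e)$ of \cite{RH}. (The relation $\psi_ay_b=y_b\psi_a$ is not printed there, but is implicit in the diagram calculus.) So $c$ changes only the second line of \eqref{twist}. The trivial tie system gives the cyclotomic KLR-algebra $\RR_n^\Lambda$ of \cite{KL} and \cite{Rouq}, whose idempotents we write $e(\ii)$.

\medskip
If $e=\infty$, we restrict all residues to a finite interval containing every integer at distance less than $n$ from the support of $\Lambda$. In $\RR_k^\Lambda$, for $k\le n$, this discards only idempotents that are zero. By Corollary \ref{models} below, $\E_\Omega^\Lambda(\Gamma_e,c)$ does not depend on the interval.

\begin{theorem}[{\cite{BK1}}]\label{BK}
For every field $\kk$, every $q\in\kk^\times$ and all $k$ and $\Lambda$, there is an isomorphism $\RR_k^\Lambda\cong\HH_k^\Lambda(q)$. It sends $e(\ii)$ to the projector onto the simultaneous generalized eigenspace of the $L_a$ with eigenvalues $[i_a]_q$. It sends $y_ae(\ii)$ to $(1-q^{-i_a}X_a)e(\ii)$ if $q\neq1$, and to $(L_a-i_a)e(\ii)$ if $q=1$.
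\end{theorem}

\section{Tied algebras}\label{sec:tied}

In this section we show that the algebras of the last two sections come from a single construction, and we determine its structure.

\medskip
Let $\mathcal D$ be a finite set, whose elements we call \emph{dots}. Let $F_k$ be the free algebra on symbols $x_a$, for $x\in\mathcal D$ and $1\le a\le k$, and $\tau_a$, for $1\le a<k$. The \emph{support} of $x_a$ is $\{a\}$ and that of $\tau_a$ is $\{a,a+1\}$. For $\rho\in F_r$, let $\rho^{+b}$ be obtained by adding $b\ge0$ to all subscripts.

A \emph{local presentation} consists of $\mathcal D$, subsets $N_r\subseteq F_r$ for $r=1,2,3$, and a subset $N_0\subseteq F_1$. It defines a sequence of algebras $H=(H_k)_{k\ge1}$. Namely, $H_k$ is the quotient of $F_k$ in which generators with disjoint supports commute, $N_0$ vanishes, and $\rho^{+b}=0$ whenever $\rho\in N_r$, $r\ge1$ and $b+r\le k$.

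\begin{definition}
The \emph{tied algebra} $T$ of a local presentation, with respect to $\Omega$ and $c$, is generated by $F_n$ and a complete set of orthogonal idempotents $\e(A)$, $A\in\Omega$, subject to the following relations.
\begin{description}
\item[T1] $x_a\e(A)=\e(A)x_a$ and $\tau_a\e(A)=\e(\sigma_aA)\tau_a$.
\item[T2] Generators of $F_n$ with disjoint supports commute.
\item[T3] $N_0$ vanishes, and $\rho^{+b}\e(A)=0$ if $\rho\in N_r$, $r\ge1$, and $b+1,\ldots,b+r$ lie in one block of $A$.
\item[T4] If $a\not\sim_Aa+1$, then $\tau_a^2\e(A)=c\,\e(A)$ and $\tau_ax_b\e(A)=x_{\sigma_a(b)}\tau_a\e(A)$ for $b=a,a+1$.
\item[T5] If $a,a+1,a+2$ do not all lie in one block of $A$, then $\tau_a\tau_{a+1}\tau_a\e(A)=\tau_{a+1}\tau_a\tau_{a+1}\e(A)$.
\end{description}
\end{definition}

Each of our algebras is a tied algebra. The presentation of $\HH_k(q)$, with no dots, gives $\E_\Omega(q,c)$. The presentation of $\HH_k^\Lambda(q)$, with one dot $L$, gives $\E_\Omega^\Lambda(q,c)$.

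For $\RR_k^\Lambda$ we use dots $y$ and $\epsilon^i$, $i\in I$, with $\tau_a=\psi_a$ and $e(\ii)=\epsilon_1^{i_1}\cdots\epsilon_k^{i_k}$. The set $N_0$ consists of the $y_1^{\Lambda_i}\epsilon_1^i$. The set $N_1$ says that the $\epsilon_1^i$ form a complete set of orthogonal idempotents commuting with $y_1$. The sets $N_2$ and $N_3$ contain the KLR-relations on two and three adjacent strands. The tied algebra is then $\E_\Omega^\Lambda(\Gamma_e,c)$, through the mutually inverse substitutions
\[
\e(\ii,A)=\epsilon_1^{i_1}\cdots\epsilon_n^{i_n}\e(A)\qquad\text{and}\qquad
\epsilon_a^i=\sum_{A,\ \ii:\,i_a=i}\e(\ii,A),\quad\e(A)=\sum_{\ii}\e(\ii,A).
\]

We next build an algebra from an arbitrary sequence $H=(H_k)$ of algebras, without reference to a presentation. For $A\in\Omega$ put $H_A=\bigotimes_UH_{|U|}$, with one factor for each block $U$ of $A$. Write $h^U$ for $h\in H_{|U|}$ placed in the factor $U$. An arrow $w:A\to B$ gives an isomorphism $H_A\to H_B$, $h\mapsto{}^wh$, by ${}^w(h^U)=h^{wU}$. Define
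\begin{equation}\label{Wdef}
W_\Omega(H,c)=\bigoplus_{w:A\to B}[w]_AH_A,\qquad
\bigl([v]_Bh\bigr)\bigl([w]_Ah'\bigr)=\delta_{B,wA}\,c^{\gamma(v,w)}\,[vw]_A\,({}^{w^{-1}}h)\,h',
\end{equation}
where the sum is over all arrows and $[w]_AH_A$ is a copy of $H_A$. This is associative by \eqref{cocycle}, with unit $\sum_A[1]_A$. We identify $H_A$ with $[1]_AH_A$, so that $[w]_Ah=({}^wh)[w]_A$. If the $H_k$ are graded, then so is $W_\Omega(H,c)$, with the $[w]_A$ in degree zero.

\begin{theorem}\label{structure}
Let $T$ be the tied algebra of a local presentation of $H$. There is an isomorphism $\Psi:T\to W_\Omega(H,c)$ given by
\begin{equation}\label{Psi}
\e(A)\mapsto[1]_A,\qquad x_a\e(A)\mapsto x_j^U,\qquad
\tau_a\e(A)\mapsto\begin{cases}\tau_j^U&\text{if }a\sim_Aa+1,\\ [\sigma_a]_A&\text{otherwise,}\end{cases}
\end{equation}
where $U$ is the block of $A$ containing $a$, and $j$ is the rank of $a$.
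\end{theorem}

We first need some identities in $T$. For an arrow $w$ from $A$ with reduced expression $w=\sigma_{a_1}\cdots\sigma_{a_r}$, put $\tau_{w,A}=\tau_{a_1}\cdots\tau_{a_r}\e(A)$.

\begin{lemma}\label{slide}
Let $w:A\to B$ be an arrow. Then $\tau_{w,A}$ does not depend on the reduced expression, and the following hold.
\begin{description}
\item[a)] $\tau_{v,B}\tau_{w,A}=c^{\gamma(v,w)}\tau_{vw,A}$ for every arrow $v$ from $B$.
\item[b)] $\tau_{w,A}x_a=x_{w(a)}\tau_{w,A}$ for every dot $x$.
\item[c)] If $a\sim_Aa+1$ and $w(a+1)=w(a)+1$, then $\tau_{w,A}\tau_a=\tau_{w(a)}\tau_{w,A}$.
\end{description}
\end{lemma}
\begin{dem}
Suppose that $u\in\Si_n$ has at most one tied crossing with respect to $A$. Any two reduced expressions for $u$ are linked by commutations and braid moves. The three strands in a braid move cross pairwise, so they do not all start in one block. By T2 and T5, the corresponding product of the $\tau_a$, multiplied by $\e(A)$, is therefore independent of the reduced expression. Taking $u=w$ gives the first claim.

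For {\bf c)} take $u=w\sigma_a=\sigma_{w(a)}w$. It has length $\ell(w)+1$ and exactly one tied crossing. The two sides of {\bf c)} come from two reduced expressions for $u$, and so they agree.

Part {\bf b)} follows from T2 and T4, one crossing at a time. For {\bf a)}, induction on $\ell(v)$ and \eqref{cocycle} reduce us to $v=\sigma_a$ with $a\not\sim_Ba+1$. The case $\ell(\sigma_aw)>\ell(w)$ is clear. Otherwise $\tau_{w,A}=\tau_a\tau_{\sigma_aw,A}$ and $\gamma(\sigma_a,w)=1$, and we apply T4.
\end{dem}

By {\bf a)}, the element $\tau_{w,A}^{-1}:=c^{-\ell(w)}\tau_{w^{-1},B}$ satisfies $\tau_{w,A}^{-1}\tau_{w,A}=\e(A)$ and $\tau_{w,A}\tau_{w,A}^{-1}=\e(B)$.

\medskip
\begin{dem}(Theorem \ref{structure}).
We first check that $\Psi$ respects the relations. Relation T1 holds because $\sigma_aA=A$ when $a\sim_Aa+1$. Since arrows preserve ranks, the identities {\bf b)} and {\bf c)} of Lemma \ref{slide} hold in $W_\Omega(H,c)$, with $[w]_A$ in place of $\tau_{w,A}$. Together with $[\sigma_a]_{\sigma_aA}[\sigma_a]_A=c[1]_A$, this gives T4.

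It also gives T2 when exactly one of the two generators is an untied crossing. If both are, then both products equal $[\sigma_a\sigma_b]_A$. If neither is, their images lie in different factors of $H_A$, or have disjoint supports in the same factor. Consecutive numbers in one block have consecutive ranks, and $1$ has rank $1$. So each relation in T3 is sent to a defining relation of a factor of $H_A$.

Consider T5. If $a,a+1,a+2$ lie in three different blocks, both sides are sent to $[\sigma_a\sigma_{a+1}\sigma_a]_A$. Otherwise exactly two of them lie in a block $U$, with ranks $j$ and $j+1$. Each side then has one tied crossing and two untied ones. Moving the tied one to the right, we find that both sides are sent to
\[
[\sigma_a\sigma_{a+1}]_A\,\tau_j^U\ \text{ if }a\sim_Aa+1,\qquad
[\sigma_{a+1}\sigma_a]_A\,\tau_j^U\ \text{ if }a+1\sim_Aa+2,\qquad
c\,\tau_j^U\ \text{ if }a\sim_Aa+2.
\]
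Thus $\Psi$ is well defined.

\medskip
The image of $\Psi$ contains every $[w]_A$, as a product of untied crossings. It contains $H_A$ when the blocks of $A$ are intervals, and then for all $A$, by conjugating with an arrow. So $\Psi$ is surjective.

\medskip
We now construct a left inverse. For a block $U=\{a_1<\dots<a_k\}$ of $A$, define elements of $\e(A)T\e(A)$ by
\[
\theta_A(x_j^U)=x_{a_j}\e(A),\qquad\theta_A(\tau_j^U)=\tau_{w,A}^{-1}\,\tau_{w(a_j)}\,\tau_{w,A},
\]
where $w$ is any arrow from $A$ with $w(a_{j+1})=w(a_j)+1$. If $w'$ is another such arrow, then parts {\bf a)} and {\bf c)} of Lemma \ref{slide}, applied to $w'w^{-1}$, show that it gives the same element. This independence and Lemma \ref{slide} imply that
\begin{equation}\label{equiv}
\tau_{v,A}\,\theta_A(h)\,\tau_{v,A}^{-1}=\theta_{vA}({}^vh)
\end{equation}
for every arrow $v$ from $A$ and every generator $h$ of $H_A$.

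We claim that $\theta_A$ extends to a homomorphism $H_A\to\e(A)T\e(A)$. A defining relation of $H_A$ is either a relation of one factor $U$, or a commutation between two factors. By \eqref{equiv} we may assume that the blocks of $A$ are intervals, and in the first case that $U=\{1,\ldots,k\}$. Taking $w=1$, we see that $\theta_A$ sends a generator $h$ of the factor $\{b+1,\ldots,b+r\}$ to $h^{+b}\e(A)=\e(A)h^{+b}$. The relation now follows from T2 and T3, which proves the claim.

Finally, put $\Theta([w]_Ah)=\tau_{w,A}\theta_A(h)$. By \eqref{equiv} and Lemma \ref{slide} {\bf a)}, this is an algebra homomorphism. The composite $\Theta\Psi$ fixes the generators of $T$, so $\Psi$ is injective.
\end{dem}

\begin{corollary}\label{models}
Let $\HH^\Lambda(q)=(\HH_k^\Lambda(q))_k$ and $\RR^\Lambda=(\RR_k^\Lambda)_k$. Then \eqref{Psi} gives isomorphisms
\[
\E_\Omega^\Lambda(q,c)\cong W_\Omega(\HH^\Lambda(q),c),\qquad\E_\Omega^\Lambda(\Gamma_e,c)\cong W_\Omega(\RR^\Lambda,c),
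\]
the second of which is graded. These algebras have dimension $|\Omega|\,l^n\,n!$. The natural map $\E_\Omega(q,c)\to\E_\Omega^{\Lambda_0}(q,c)$ is an isomorphism.
\end{corollary}
\begin{dem}
The isomorphisms are cases of Theorem \ref{structure}, and \eqref{Psi} preserves the degrees of the homogeneous generators. There are $n!/\prod_U|U|!$ arrows from $A$, and $\dim\HH_k^\Lambda(q)=\dim\RR_k^\Lambda=l^kk!$. This gives the dimension. The last claim follows by applying Theorem \ref{structure} to the two presentations of $\HH_k(q)=\HH_k^{\Lambda_0}(q)$.
\end{dem}

The following Lemma explains why a square root is relevant for set partitions, but not for ordered set partitions.

\begin{lemma}\label{rescale}
There are isomorphisms as follows, which are graded if $H$ is.
\begin{description}
\item[a)] $W_\Omega(H,t^2c)\cong W_\Omega(H,c)$ for all $t\in\kk^\times$.
\item[b)] $W_\Omega(H,c)\cong W_\Omega(H,1)$ if $\Omega=\OrdSetPar_n$ or $\Omega=J^n$.
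\end{description}
\end{lemma}
\begin{dem}
For {\bf a)} use $[w]_Ah\mapsto t^{\ell(w)}[w]_Ah$. In {\bf b)}, a permutation fixing $A$ preserves each of its blocks, so the only arrow $A\to A$ is the identity. Choose a base point in each $\Si_n$-orbit of $\Omega$. Two elements of an orbit are joined by an arrow, which is therefore unique. Let $N(A)$ be the length of the arrow from the base point to $A$. For any arrow $w$ from $A$, the number $\ell(w)+N(A)-N(wA)$ is even, and
\[
[w]_Ah\mapsto c^{(\ell(w)+N(A)-N(wA))/2}\,[w]_Ah
\]
is the required isomorphism. In both parts, multiplicativity is immediate from the definition of $\gamma$.
\end{dem}

\section{A graded cellular basis for $\E_n^\Lambda(\Gamma_e,1)$}\label{sec:cell}

In this section and the next we take $\Omega=\SetPar_n$ and $c=1$. We identify $\E_n^\Lambda(\Gamma_e,1)$ with $W=W_\Omega(\RR^\Lambda,1)$, in which the arrows multiply without scalars.

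\medskip
Recall from \cite{GL} that a basis $\{c^\lambda_{st}\}$, with $\lambda$ in a poset and $s,t$ in a set depending on $\lambda$, is \emph{cellular} if two conditions hold. First, $c^\lambda_{st}\mapsto c^\lambda_{ts}$ is an anti-automorphism. Second, $hc^\lambda_{st}\equiv\sum_{s'}r_h(s',s)c^\lambda_{s't}$ modulo basis elements with larger label, with coefficients independent of $t$. These coefficients define the \emph{cell module} for $\lambda$. The basis is \emph{graded cellular} if each $c^\lambda_{st}$ is homogeneous of degree $\deg s+\deg t$, for some function $\deg$. A cellular algebra over a field is \emph{split}, meaning that all its simple modules are absolutely simple \cite[Theorem 3.4]{GL}.

\medskip
We use two known cellular bases. By the main theorem of \cite{HM1}, $\RR_k^\Lambda$ has a graded cellular basis $\{\psi_{\s\T}\}$. It is indexed by pairs of standard tableaux of the same shape $\lambda$, an $l$-multipartition of $k$. The order is dominance and the degree function is that of \cite{BKW}. Let $\PP$ be the set of $l$-multipartitions $\lambda$ with $1\le|\lambda|\le n$, and let $S^\lambda$ be the graded cell modules. The simple modules are graded quotients $D^\lambda$ of $S^\lambda$, for $\lambda$ in a subset $\KK\subseteq\PP$. For $\Lambda=\Lambda_0$, the set $\KK$ consists of the $e$-restricted partitions, that is those with $\lambda_i-\lambda_{i+1}<e$ for all $i$.

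The group algebra $\kk\Si_k$ has Murphy's cellular basis, for the dominance order and the anti-automorphism $\pi\mapsto\pi^{-1}$, see \cite[Chapter 3]{Mathas}. Its cell modules $\mathsf S^\mu$ are defined over $\Z$, and in characteristic zero afford the irreducible character labelled by $\mu$. Its simple modules are quotients $\mathsf D^\mu$ of $\mathsf S^\mu$, for $\mu$ a $p$-restricted partition.

\medskip
A \emph{type} is a function $m:\PP\to\Z_{\ge0}$ with $\sum_\lambda|\lambda|\,m(\lambda)=n$. We put $\Si_m=\prod_\lambda\Si_{m(\lambda)}$. A \emph{label} is a function $\bmu$ from $\PP$ to partitions such that $m(\lambda)=|\bmu(\lambda)|$ is a type. The tensor products of Murphy bases form a cellular basis $\{b^{\bmu}_{\mathfrak u\mathfrak v}\}$ of $\kk\Si_m$, where $\bmu$ runs over the labels of type $m$. Its cell modules are $\mathsf S^{\bmu}=\bigotimes_\lambda\mathsf S^{\bmu(\lambda)}$, and its simple modules are $\mathsf D^{\bmu}=\bigotimes_\lambda\mathsf D^{\bmu(\lambda)}$.

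Choose $\hgt:\PP\to\Z$ strictly increasing for the dominance order, and put $\hgt(m)=\sum_\lambda m(\lambda)\hgt(\lambda)$. We write $\bmu>\bet$ if the type of $\bmu$ has the greater height, or if the types are equal, $\bmu\neq\bet$ and $\bmu(\lambda)\unrhd\bet(\lambda)$ for all $\lambda$.

\medskip
A \emph{family} $\bt$ consists of a set partition $A(\bt)$ and, for each block $U$, a standard tableau of size $|U|$. It has type $m$ if exactly $m(\lambda)$ of its tableaux have shape $\lambda$. We number the blocks carrying shape $\lambda$ as $U_{\lambda,1}(\bt),\ldots,U_{\lambda,m(\lambda)}(\bt)$, by increasing smallest element, and write $\T_{\lambda,j}$ for their tableaux. Put $\deg\bt=\sum_{\lambda,j}\deg\T_{\lambda,j}$.

Let $\bs,\bt$ be families of type $m$ and let $\pi=(\pi_\lambda)\in\Si_m$. There is a unique arrow $w:A(\bt)\to A(\bs)$ mapping each $U_{\lambda,j}(\bt)$ onto $U_{\lambda,\pi_\lambda(j)}(\bs)$. Define
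\begin{equation}\label{Cdef}
C(\bs,\pi,\bt)=[w]_{A(\bt)}\prod_{\lambda,j}\bigl(\psi_{\s_{\lambda,\pi_\lambda(j)},\,\T_{\lambda,j}}\bigr)^{U_{\lambda,j}(\bt)},
\end{equation}
and extend linearly in the middle argument to $\kk\Si_m$.

\begin{theorem}\label{cellular}
The elements $C(\bs,b^{\bmu}_{\mathfrak u\mathfrak v},\bt)$ form a graded cellular basis of $\E_n^\Lambda(\Gamma_e,1)$. The poset is the set of labels. The index set for $\bmu$ consists of the pairs $(\bs,\mathfrak u)$ with $\bs$ of the same type as $\bmu$, and $\deg(\bs,\mathfrak u)=\deg\bs$.
\end{theorem}
\begin{dem}
By \eqref{Wdef}, a basis of $W$ is obtained by choosing an arrow $w:A\to B$ and an element $\psi_{\s\T}$ for each block $U$ of $A$. Attaching $\T$ to $U$ and $\s$ to $wU$ produces families $\bt$ and $\bs$ of the same type, and $w$ then determines $\pi$. So the elements \eqref{Cdef} run exactly once through this basis. They are homogeneous of degree $\deg\bs+\deg\bt$. It follows that the elements in the Theorem form a homogeneous basis with the stated degrees.

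The anti-automorphisms $*$ of the $\RR_k^\Lambda$ extend to $W$ by $([w]_Ah)^*=h^*[w^{-1}]_{wA}$. We have $C(\bs,\pi,\bt)^*=C(\bt,\pi^{-1},\bs)$, which gives the first cellular condition.

Let $v$ be an arrow from $A(\bs)$, and let $v\bs$ be the family obtained by moving the tableau of each block $U$ to $vU$. Define $\rho\in\Si_m$ by $vU_{\lambda,j}(\bs)=U_{\lambda,\rho_\lambda(j)}(v\bs)$. Then
\begin{equation}\label{act1}
[v]_{A(\bs)}\,C(\bs,\pi,\bt)=C(v\bs,\rho\pi,\bt).
\end{equation}
Next let $h\in H_{A(\bs)}$ be a pure tensor, and apply the cellularity of $\{\psi_{\s\T}\}$ in each factor. A term in which some factor has acquired a more dominant shape has a type of greater height. Modulo such terms we get
\begin{equation}\label{act2}
h\,C(\bs,\pi,\bt)\equiv\sum_{\bs'}r_h(\bs',\bs)\,C(\bs',\pi,\bt).
\end{equation}
Here $\bs'$ has the same blocks as $\bs$ and the same shape on each block. The scalar $r_h(\bs',\bs)$ is a product of matrix coefficients of the $S^\lambda$, and does not depend on $\pi$ or $\bt$.

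The summands $[v]_AH_A$ with $A\ne A(\bs)$ annihilate $C(\bs,\pi,\bt)$. So for every $x\in W$ and $b\in\kk\Si_m$ we have, modulo types of greater height,
\[
x\,C(\bs,b,\bt)\equiv\sum_{\bs'}C\bigl(\bs',\rho_x(\bs',\bs)\,b,\bt\bigr),
\]
where $\rho_x(\bs',\bs)\in\kk\Si_m$ does not depend on $b$ or $\bt$. The second cellular condition now follows from that for $\{b^{\bmu}_{\mathfrak u\mathfrak v}\}$.
\end{dem}

\section{Graded decomposition numbers}\label{sec:dec}

In this section we describe the cell modules and simple modules of $W$, and compute the graded multiplicities of the latter in the former.

\medskip
Let $\mathbf M=(M_1,\ldots,M_r)$, where $M_j$ is a graded $\RR_{k_j}^\Lambda$-module, $k_j\ge1$ and $\sum k_j=n$. Put
\[
V(\mathbf M)=\bigoplus_{\bU}\bU\otimes M_1\otimes\dots\otimes M_r,
\]
where $\bU=(U_1,\ldots,U_r)$ runs over the ordered set partitions with $|U_j|=k_j$. This is a graded $W$-module. The element $[w]_A\prod_jh_j^{U_j}$, with $A=\{U_1,\ldots,U_r\}$, sends $\bU\otimes x_1\otimes\dots\otimes x_r$ to $w\bU\otimes h_1x_1\otimes\dots\otimes h_rx_r$. The summand $[w]_AH_A$ of $W$ kills the $\bU$ whose underlying set partition is not $A$.

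The construction is exact in each $M_j$, and rearranging $\mathbf M$ gives an isomorphic module. A group $G\le\Si_r$ that fixes the list $\mathbf M$ acts on the right of $V(\mathbf M)$, by permuting the $U_j$ and the $x_j$ simultaneously. This action commutes with $W$. It permutes the $\bU$ freely, so $V(\mathbf M)$ is a free $\kk G$-module.

\medskip
For a type $m$, let $\mathbf S_m$ be the list containing each $S^\lambda$ exactly $m(\lambda)$ times. If $m$ is supported on $\KK$, define $\mathbf D_m$ in the same way from the $D^\lambda$. A family $\bs$ of type $m$, with its numbering, determines a vector $v_{\bs}\in V(\mathbf S_m)$. The $v_{\bs}\pi$, for $\pi\in\Si_m$, form a basis, on which $W$ acts by the formulas \eqref{act1} and \eqref{act2}. Hence the graded cell modules of Theorem \ref{cellular} are
\begin{equation}
\Delta(\bmu)=V(\mathbf S_m)\otimes_{\kk\Si_m}\mathsf S^{\bmu}.
\end{equation}
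We call a label $\bmu$ \emph{restricted} if $\bmu(\lambda)$ is empty for $\lambda\notin\KK$, and $p$-restricted for $\lambda\in\KK$. In that case $\Delta(\bmu)$ has the graded quotient
\begin{equation}
D(\bmu)=V(\mathbf D_m)\otimes_{\kk\Si_m}\mathsf D^{\bmu}.
\end{equation}

\begin{lemma}\label{simples}
The $D(\bmu)$, for $\bmu$ restricted, are a complete set of pairwise non-isomorphic simple $W$-modules.
\end{lemma}
\begin{dem}
We have $\RR_k^\Lambda/\rad\RR_k^\Lambda=\bigoplus_{\lambda\in\KK,\,|\lambda|=k}\operatorname{End}_\kk(D^\lambda)$. Let $\overline W$ be the algebra \eqref{Wdef} built from these quotients. It is the quotient of $W$ by a nilpotent ideal, so it has the same simple modules.

Choose a basis of each $D^\lambda$. Repeat the definition \eqref{Cdef}, with basis vectors in place of tableaux and matrix units in place of the $\psi_{\s\T}$. We obtain a basis $\overline C(\bs,\pi,\bt)$ of $\overline W$ satisfying
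\[
\overline C(\bs,\pi,\bt)\,\overline C(\bs',\pi',\bt')=\delta_{\bt,\bs'}\,\overline C(\bs,\pi\pi',\bt').
\]
So $\overline W$ is a direct sum of matrix algebras over the $\kk\Si_m$, one for each type $m$ supported on $\KK$. The module of column vectors for $m$ is $V(\mathbf D_m)$. The Lemma follows by Morita equivalence.
\end{dem}

We write $M\langle j\rangle$ for $M$ with degrees raised by $j$, and $[M:D]_z=\sum_j[M:D\langle j\rangle]z^j$. Put $d_{\lambda\nu}(z)=[S^\lambda:D^\nu]_z$, which is zero unless $|\lambda|=|\nu|$. Take an alphabet $Z_\nu$ for each $\nu\in\KK$, and let $s_\mu$ denote the Schur function. Define Laurent polynomials $a_{\bmu\bka}(z)$, for labels $\bka$ supported on $\KK$, by
\begin{equation}\label{plethysm}
\prod_{\lambda\in\PP}s_{\bmu(\lambda)}\Bigl[\sum_{\nu\in\KK}d_{\lambda\nu}(z)Z_\nu\Bigr]=\sum_{\bka}a_{\bmu\bka}(z)\prod_{\nu\in\KK}s_{\bka(\nu)}[Z_\nu].
\end{equation}
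The brackets denote plethystic substitution, under which the $r$'th power sum $p_r$ becomes $\sum_\nu d_{\lambda\nu}(z^r)\,p_r[Z_\nu]$.

\begin{theorem}\label{decomposition}
Over any field, for every label $\bmu$ and every restricted label $\bet$, we have
\begin{equation}
[\Delta(\bmu):D(\bet)]_z=\sum_{\bka}a_{\bmu\bka}(z)\prod_{\nu\in\KK}[\mathsf S^{\bka(\nu)}:\mathsf D^{\bet(\nu)}],
\end{equation}
where $\bka$ runs over the labels of the same type as $\bet$. In characteristic zero the multiplicity is $a_{\bmu\bet}(z)$.
\end{theorem}
\begin{dem}
Let $m$ be the type of $\bmu$. Choose a graded composition series of each $S^\lambda$, with factors $D^{\nu(b)}\langle j(b)\rangle$ for $b$ in an index set $B_\lambda$. The tensor product filtration on $V(\mathbf S_m)$ is stable under $W$ and $\Si_m$, and its subquotients are free over $\kk\Si_m$. So the composition factors of $\Delta(\bmu)$ do not change if we replace each $S^\lambda$ by the direct sum of its composition factors.

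After this replacement $V(\mathbf S_m)$ is a direct sum, with one summand for each way of choosing an element of $B_\lambda$ at every position of the list that held $S^\lambda$. The group $\Si_m$ permutes these summands. Its orbits correspond to the functions $f:\bigsqcup_\lambda B_\lambda\to\Z_{\ge0}$ with $\sum_{b\in B_\lambda}f(b)=m(\lambda)$ for all $\lambda$. The stabilizer of a summand in the orbit $f$ is $\Si_f=\prod_b\Si_{f(b)}$. The summand itself is $V(\mathbf D_{m_f})\langle j_f\rangle$, where
\[
m_f(\nu)=\sum_{b:\,\nu(b)=\nu}f(b),\qquad j_f=\sum_bf(b)j(b),
\]
and $\Si_f$ acts on it as a Young subgroup of $\Si_{m_f}$. Hence $\Delta(\bmu)$ has the same graded composition factors as
\[
\bigoplus_fV(\mathbf D_{m_f})\langle j_f\rangle\otimes_{\kk\Si_{m_f}}M_f,\qquad\text{where }M_f=\operatorname{Ind}_{\Si_f}^{\Si_{m_f}}\operatorname{Res}^{\Si_m}_{\Si_f}\mathsf S^{\bmu}.
\]
The functor $V(\mathbf D_{m_f})\otimes_{\kk\Si_{m_f}}-$ is exact and takes $\mathsf D^{\bet}$ to $D(\bet)$. Therefore
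\[
[\Delta(\bmu):D(\bet)]_z=\sum_fz^{j_f}[M_f:\mathsf D^{\bet}],
\]
the sum being over the $f$ for which $m_f$ is the type of $\bet$.

Each $M_f$ is defined over $\Z$. Its composition factors are therefore found by decomposing it over $\mathbb Q$ and applying the decomposition matrix of $\Si_{m_f}$. Over $\mathbb Q$ we use the Frobenius characteristic map, see \cite[Section I.7]{Mac}. The restrictions of $\mathsf S^{\bmu}$ to all the $\Si_f$ together have characteristic $\prod_\lambda s_{\bmu(\lambda)}[\sum_{b\in B_\lambda}Y_b]$, with one alphabet $Y_b$ for each $b$. Inducing to $\Si_{m_f}$ and multiplying by $z^{j_f}$ amounts to substituting $Y_b=z^{j(b)}Z_{\nu(b)}$. The result is the left hand side of \eqref{plethysm}, and the Theorem follows.
\end{dem}

\begin{remark}
Let $\Lambda=\Lambda_0$ and let $\kk$ have characteristic zero. By \cite{BK2}, the $d_{\lambda\nu}(z)$ are then the canonical basis coefficients computed by the Lascoux-Leclerc-Thibon algorithm, and lie in $\delta_{\lambda\nu}+z\Z_{\ge0}[z]$. So Theorem \ref{decomposition} gives an algorithm for all graded decomposition numbers. Setting $z=0$ in \eqref{plethysm} shows that they lie in $\delta_{\bmu\bet}+z\Z_{\ge0}[z]$.

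For example, let $e=2$ and $n=4$, and put $\nu=(1,1)$. Then $S^\nu=D^\nu$ and $S^{(2)}=D^\nu\langle1\rangle$. For $\bmu(\nu)=\bmu((2))=(1)$, the product \eqref{plethysm} is $z\,s_{(2)}[Z_\nu]+z\,s_{(1,1)}[Z_\nu]$. Accordingly, the six-dimensional module $\Delta(\bmu)$ has two three-dimensional composition factors, each shifted by one.
\end{remark}

\section{The isomorphism $\E_n(q,c)\cong\E_n(\Gamma_e,c)$}\label{sec:main}

In this section we prove the main theorem and derive three consequences.

\begin{theorem}\label{main}
Let $\kk$ be any field, let $q,c\in\kk^\times$, and let $\Lambda$ be a weight of any level $l\ge1$.
\begin{description}
\item[a)] For every tie system $\Omega$ there is an isomorphism $F:\E_\Omega^\Lambda(\Gamma_e,c)\to\E_\Omega^\Lambda(q,c)$. It sends $\e(\ii,A)$ to the product of $\e(A)$ and the generalized eigenspace projector of the $L_a$ for $\ii$. On the $y_a$ it is given by the formulas of Theorem \ref{BK}, and $F(\psi_a\e(A))=g_a\e(A)$ if $a\not\sim_Aa+1$. In particular,
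\[
\E_n(q)\cong\E_n(\Gamma_e,q)\qquad\text{and}\qquad\E_n(q,1)\cong\E_n(\Gamma_e,1),
\]
and both algebras are $\Z$-graded for every $q\in\kk^\times$.
\item[b)] If $\Omega=\OrdSetPar_n$ or $\Omega=J^n$, then $\E_\Omega^\Lambda(q,c)\cong\E_\Omega^\Lambda(\Gamma_e,1)$. In particular, this holds for the ordered bt-algebra $\E_n^{\rm ord}(q)$, for every $q\in\kk^\times$.
\item[c)] For $n\ge2$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $c$ is a square in $\kk$.
\item[(ii)] $\E_n^\Lambda(q,c)\cong\E_n^\Lambda(\Gamma_e,1)$ as $\kk$-algebras.
\item[(iii)] $\E_n^\Lambda(q,c)$ is graded cellular, for the grading given by {\bf a)}.
\item[(iv)] $\E_n^\Lambda(q,c)$ is cellular.
\item[(v)] $\E_n^\Lambda(q,c)$ is split.
\end{enumerate}
\end{description}
\end{theorem}
\begin{dem}
The algebra $W_\Omega(H,c)$ is defined in terms of the algebras $H_k$ alone. So the isomorphisms of Theorem \ref{BK}, applied in every factor of every $H_A$, induce the middle isomorphism in
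\[
\E_\Omega^\Lambda(\Gamma_e,c)\cong W_\Omega(\RR^\Lambda,c)\cong W_\Omega(\HH^\Lambda(q),c)\cong\E_\Omega^\Lambda(q,c).
\]
The outer two are those of Corollary \ref{models}. Let $F$ be the composite. Under \eqref{Psi}, the idempotent $\e(\ii,A)$ corresponds to $\prod_Ue(\ii|_U)^U$. If $a\in U$ has rank $j$, then $y_a\e(A)$ and $L_a\e(A)$ correspond to $y_j^U$ and $L_j^U$. For $a\not\sim_Aa+1$, both $\psi_a\e(A)$ and $g_a\e(A)$ correspond to $[\sigma_a]_A$. This gives the stated formulas. On a tied crossing, $F$ is given by the formula of \cite{BK1} for $\psi_j$ in the factor $U$. This proves {\bf a)}, and {\bf b)} follows from it by Lemma \ref{rescale} {\bf b)}.

\medskip
We turn to {\bf c)}. If $c$ is a square, then {\bf a)} and Lemma \ref{rescale} {\bf a)} give a graded isomorphism as in (ii). By Theorem \ref{cellular}, condition (i) therefore implies both (ii) and (iii), and each of these implies (iv). We have already recalled that (iv) implies (v).

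Suppose finally that $c$ is not a square, so that $K=\kk[t]/(t^2-c)$ is a quadratic field extension of $\kk$. Let $A_0$ be the set partition into singletons, and choose $i$ with $\Lambda_i>0$. The set partition $A_0$ is fixed by $\Si_n$ and has no tied pair. Hence
\[
\e(A)\mapsto\delta_{A,A_0},\qquad g_a\mapsto t,\qquad L_a\mapsto[i]_q
\]
respects all the defining relations of $\E_n^\Lambda(q,c)$. It is onto $K$ because $n\ge2$. So $K$ is a simple module with endomorphism ring $K\neq\kk$, and (v) fails.
\end{dem}

\begin{remark}
For $\Omega=J^n$, part {\bf b)} recovers the isomorphism of \cite{Ro}. Part {\bf c)} does not conflict with the cellularity theorem of \cite{ERH}, which concerns $c=q=t^2$.

For $\Lambda=\Lambda_0$ the grading is non-trivial whenever $e\le n$. Indeed, the one-row tableau $\T$ of size $e$ has degree $1$, so $\psi_{\T\T}\in\RR_e^{\Lambda_0}$ has degree $2$. On the other hand, as in \cite{RH}, the groups $\Si_m$ that permute blocks lie in degree zero. This is why their decomposition numbers enter Theorem \ref{decomposition} ungraded.
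\end{remark}

When $c$ is a square, Lemma \ref{simples} classifies the simple modules of $\E_n^\Lambda(q,c)$. For the remaining case, recall that the Mullineux involution $\mu\mapsto\mu^\dagger$ on $p$-restricted partitions is defined by $\mathsf D^{\mu^\dagger}\cong\mathsf D^\mu\otimes\sgn$. For a restricted label $\bmu$, put $\bmu^\dagger(\lambda)=\bmu(\lambda)^\dagger$ if $|\lambda|$ is odd, and $\bmu^\dagger(\lambda)=\bmu(\lambda)$ if $|\lambda|$ is even.

\begin{corollary}
If $c$ is not a square in $\kk$, the simple $\E_n^\Lambda(q,c)$-modules are in bijection with the orbits $\{\bmu,\bmu^\dagger\}$ of restricted labels.
\end{corollary}
\begin{dem}
Let $K=\kk(t)$ with $t^2=c$. By Lemmas \ref{rescale} and \ref{simples}, the simple modules over $K$ are the $K\otimes D(\bmu)$, with the action of each $[w]_A$ multiplied by $t^{\ell(w)}$. Since $K/\kk$ is normal, the simple modules over $\kk$ correspond to the orbits of $\operatorname{Aut}(K/\kk)$ on these. If $p=2$, then both this group and $\dagger$ are trivial, and we are done.

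If $p\ne2$, the Galois conjugate is obtained by replacing $t$ by $-t$, that is by twisting the action of $[w]_A$ by $\sgn(w)$. Let $\sgn(\bU)$ be the sign of the permutation that lists $U_1,U_2,\ldots$ in turn, each in increasing order. For an arrow $w$ we have $\sgn(w\bU)=\sgn(w)\sgn(\bU)$. Interchanging two blocks of size $k$ multiplies $\sgn(\bU)$ by $(-1)^k$. So multiplying the summand $\bU$ of $V(\mathbf D_m)$ by $\sgn(\bU)$ removes the twist on the left, and twists the right action of $\Si_{m(\lambda)}$ by $\sgn^{|\lambda|}$. The conjugate of the module labelled $\bmu$ is therefore the one labelled $\bmu^\dagger$.
\end{dem}

\begin{corollary}\label{classify}
Let $n\ge2$, and suppose that $p\neq2$ or that $\kk$ is perfect. Let $q,q'\in\kk^\times$ have quantum characteristics $e,e'$. Then $\E_n(q,c)\cong\E_n(q',c')$ if and only if $c/c'$ is a square in $\kk$ and $\min(e,n+1)=\min(e',n+1)$.
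\end{corollary}
\begin{dem}
Suppose that the two conditions hold. Then $\HH_k(q)\cong\HH_k(q')$ for all $k\le n$. For $e=e'$ this is Theorem \ref{BK}. For $e,e'>n$ both algebras are split semisimple, with simple modules of the same dimensions, see \cite[Chapter 3]{Mathas}. Now apply Corollary \ref{models} and Lemma \ref{rescale} {\bf a)}.

Conversely, suppose that the algebras are isomorphic. Applying Theorem \ref{main} {\bf c)} over extensions of $\kk$, we see that $c$ and $c'$ become squares in the same extensions. So $\kk(\sqrt c)=\kk(\sqrt{c'})$, and for $p\ne2$ this means that $c/c'$ is a square. In a perfect field of characteristic $2$, every element is a square.

By Lemma \ref{simples}, applied over the algebraic closure, there are equally many restricted labels for $e$ and for $e'$. Suppose that $e<e'$ and $e\le n$. Every label that is restricted for $e$ is then restricted for $e'$. But the label with $\bmu((e))=(1)$ and $\bmu((1))=(1^{n-e})$ is restricted only for $e'$. This contradiction, and the symmetric one, finish the proof.
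\end{dem}

The hypothesis on $\kk$ cannot simply be dropped. We have $\E_2(q,c)\cong\HH_2(q)\times\kk[t]/(t^2-c)$. If $p=2$ and $c$ is not a square, then $c$ and $c+1$ give isomorphic algebras, although $c/(c+1)$ is not a square.

\medskip
Finally, let $|J|=d$. Then $\E_{J^n}(\Gamma_e,1)$ is the cyclotomic KLR-algebra $\RR_n(\Gamma_{e,d})$ of \cite{Ro}, for $d$ disjoint copies of $\Gamma_e$. The group $\Si_d$ acts on it by permuting the copies. The next Corollary is a graded analogue of a result of \cite{JPA2}, and answers the question raised in \cite[Section 8]{RH}.

\begin{corollary}
Consider the homomorphism $\E_n(\Gamma_e,1)\to\RR_n(\Gamma_{e,d})$ that fixes the $y_a$ and $\psi_a$, and sends $\e(\ii,A)$ to the sum of the $\e(\ii,\jj)$ over all $\jj\in J^n$ with set partition $A$. Its image is the subalgebra of $\Si_d$-invariants. Its kernel is generated by the $\e(A)$ for which $A$ has more than $d$ blocks. In particular, it is injective if and only if $d\ge n$.
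\end{corollary}
\begin{dem}
In the models of Corollary \ref{models}, the map is $[w]_Ah\mapsto\sum_{\jj}[w]_{\jj}h$, as one sees on generators. The set of $\jj$ with set partition $A$ is empty if $A$ has more than $d$ blocks, and is a single $\Si_d$-orbit otherwise. Since $\Si_d$ acts only on the index $\jj$ of $[w]_{\jj}h$, the claims follow.
\end{dem}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{AJ1} F. Aicardi, J. Juyumaya, \emph{An algebra involving braids and ties}, ICTP preprint IC/2000/179, arXiv:1709.03740.
\bibitem{AJ2} F. Aicardi, J. Juyumaya, \emph{Markov trace on the algebra of braids and ties}, Moscow Math. J. 16 (2016), 397--431.
\bibitem{AJ3} F. Aicardi, J. Juyumaya, \emph{Two parameters bt-algebra and invariants for links and tied links}, arXiv:1811.03675.
\bibitem{BK1} J. Brundan, A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov-Lauda algebras}, Invent. Math. 178 (2009), 451--484.
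\bibitem{BK2} J. Brundan, A. Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. 222 (2009), 1883--1942.
\bibitem{BKW} J. Brundan, A. Kleshchev, W. Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. 655 (2011), 61--87.
\bibitem{CT} J. Chuang, K. M. Tan, \emph{Representations of wreath products of algebras}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 395--411.
\bibitem{ERH} J. Espinoza, S. Ryom-Hansen, \emph{Cell structures for the Yokonuma-Hecke algebra and the algebra of braids and ties}, J. Pure Appl. Algebra 222 (2018), 3675--3720.
\bibitem{GG} T. Geetha, F. M. Goodman, \emph{Cellularity of wreath product algebras and $A$-Brauer algebras}, J. Algebra 389 (2013), 151--190.
\bibitem{GL} J. J. Graham, G. I. Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996), 1--34.
\bibitem{Green} R. Green, \emph{Cellular structure of wreath product algebras}, J. Pure Appl. Algebra 224 (2020), 819--835.
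\bibitem{HM1} J. Hu, A. Mathas, \emph{Graded cellular bases for the cyclotomic Khovanov-Lauda-Rouquier algebras of type $A$}, Adv. Math. 225 (2010), 598--642.
\bibitem{HM2} J. Hu, A. Mathas, \emph{Seminormal forms and cyclotomic quiver Hecke algebras of type $A$}, Math. Ann. 364 (2016), 1189--1254.
\bibitem{JPA1} N. Jacon, L. Poulain d'Andecy, \emph{An isomorphism theorem for Yokonuma-Hecke algebras and applications to link invariants}, Math. Z. 283 (2016), 301--338.
\bibitem{JPA2} N. Jacon, L. Poulain d'Andecy, \emph{Clifford theory for Yokonuma-Hecke algebras and deformation of complex reflection groups}, arXiv:1609.06101.
\bibitem{KL} M. Khovanov, A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.
\bibitem{Lu} G. Lusztig, \emph{Character sheaves on disconnected groups VII}, Represent. Theory 9 (2005), 209--266.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
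\bibitem{Marin} I. Marin, \emph{Artin groups and Yokonuma-Hecke algebras}, Int. Math. Res. Not. (2018), 4022--4062.
\bibitem{Mathas} A. Mathas, \emph{Iwahori-Hecke algebras and Schur algebras of the symmetric group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.
\bibitem{Ro} S. Rostam, \emph{Cyclotomic Yokonuma-Hecke algebras are cyclotomic quiver Hecke algebras}, Adv. Math. 311 (2017), 662--729.
\bibitem{Rouq} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.
\bibitem{RH1} S. Ryom-Hansen, \emph{On the representation theory of an algebra of braids and ties}, J. Algebraic Combin. 33 (2011), 57--79.
\bibitem{RH} S. Ryom-Hansen, \emph{A KLR-like presentation for the bt-algebra}, arXiv:2503.02035.
\end{thebibliography}

\end{document}
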